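# A short proof of the Mang–Weber theorem on categories of pair partitions indexed by cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mang and Weber introduced categories $\mathcal S_w$ ($w\ge0$) of two-colored pair partitions and found generators for them. They proved that every other category of pair partitions with neutral blocks lies inside $\mathcal S_0$. We give a short, self-contained proof of all these results. It attaches to each category a monoid of words closed under cancellation, and uses one induction, which removes a highest peak from a lattice path.

## 1. The theorem

### Words

A *word* is a finite, possibly empty, sequence of the colors $\circ$ and $\bullet$. Its *sum* is $\sigma(u)=\#\circ-\#\bullet$. The word $\bar u$ is $u$ read backwards with the colors exchanged. A *cancellation* deletes two adjacent letters of different colors.

We view $u=c_1\cdots c_n$ as a lattice path with *heights* $h_i=\sigma(c_1\cdots c_i)$, $0\le i\le n$.

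### Pairings and categories

A *pairing* $p\colon x\to y$ consists of an upper row of points colored by the word $x$, a lower row colored by $y$, and a partition of all the points into pairs. Partners in the same row must have different colors, and partners in different rows must have the same color. In particular $\sigma(x)=\sigma(y)$. The set $\mathcal P$ of pairings is the set of "pair partitions with neutral blocks" of [1].

There are three operations:

- $p\otimes q$ places $p$ and $q$ side by side.
- $p^*$ exchanges the two rows.
- $pq$ stacks $q$ on top of $p$, if the adjoining rows agree, and discards closed loops.

These operations preserve $\mathcal P$, because the color rule says that each string can be oriented to run downwards at white points and upwards at black points.

A *category* is a subset of $\mathcal P$ that is closed under the three operations and contains the identities $\mathrm{id}_\circ,\mathrm{id}_\bullet$ and the caps $\cap_{\circ\bullet}\colon\varnothing\to\circ\bullet$ and $\cap_{\bullet\circ}\colon\varnothing\to\bullet\circ$. It then contains the empty pairing and every $\mathrm{id}_x$. We write $\langle\mathcal G\rangle$ for the category generated by $\mathcal G\subseteq\mathcal P$.

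Every category is closed under three standard moves (cf. [4]).

- **Rotating.** Move an end point of one row to the same end of the other row, and change its color. For example, $p\colon xc\to y$ becomes $(p\otimes\mathrm{id}_{\bar c})(\mathrm{id}_x\otimes\cap_{c\bar c})\colon x\to y\bar c$.
- **Mirroring.** Reverse both rows and exchange the colors. This is a rotation through a half turn, followed by $*$.
- **Erasing.** Delete two adjacent points of different colors in one row and, unless they were partners, join their partners. This is composition with $\mathrm{id}\otimes\cap\otimes\mathrm{id}$ or its adjoint.

Rotating the whole upper row down on the right turns $p\colon x\to y$ into its *one-row form* $\varnothing\to y\bar x$. The *gap* of a pair is $|\sigma(u)|$, where $u$ is the word strictly between its two points in this form. Gaps are invariant under rotation. Indeed, rotation only shifts $y\bar x$ cyclically, and the two arcs into which a pair cuts this cyclic word have opposite sums.

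For $w\ge0$ put
$$\mathcal S_w=\{p\in\mathcal P:\text{ all gaps of }p\text{ lie in }w\mathbb Z\}.$$

### Statement

For a word $u=c_1\cdots c_n$, the *bracket* $[u]\colon{\bullet}u{\circ}\to{\bullet}u{\circ}$ pairs the two ends of each row and joins all other points vertically:

```
•   c1  ...  cn   ∘
└───┼────────┼────┘
    │        │
┌───┼────────┼────┐
•   c1  ...  cn   ∘
```

Let $X\colon{\circ}{\circ}\to{\circ}{\circ}$ and $H\colon{\circ}{\bullet}{\circ}\to{\circ}{\bullet}{\circ}$ be the pairings that join the upper points to the lower points in reverse order.

**Theorem** (Mang–Weber [1, Main Theorems 1 and 2]).

**(a)** *Each $\mathcal S_w$, $w\ge0$, is a category.*

**(b)** *The $\mathcal S_w$ are pairwise distinct, and $w'\mathbb Z\subseteq w\mathbb Z$ implies $\mathcal S_{w'}\subseteq\mathcal S_w$. Moreover $\mathcal S_0=\bigcap_{w\ge1}\mathcal S_w$ and $\mathcal S_1=\mathcal P=\langle X\rangle$.*

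**(c)** *$\mathcal S_w=\langle[\circ^w]\rangle$ for $w\ge1$, and $\mathcal S_0=\langle H,\ [{\bullet^v}{\circ^v}]:v\ge1\rangle$.*

**(d)** *Every category $\mathcal C\subseteq\langle X\rangle$ is either properly contained in $\mathcal S_0$ or equal to $\mathcal S_w$ for some $w\ge0$.*

## 2. Previous work and what is new

Categories of partitions are due to Banica and Speicher [5]. The two-colored setting and the equality $\mathcal P=\langle X\rangle$ are in Tarrago–Weber [4]. The categories inside $\mathcal P$ describe the easy quantum groups between $U_n$ and $U_n^+$. Those corresponding to $\mathcal S_w$, $w\ge1$, were first found by Banica and Bichon [6].

After proving the theorem, Mang and Weber classified the subcategories of $\mathcal S_0$ in [2], which is a separate result not treated here. They generalized part (a) in [3]. The only complete proof of (c) and (d) that I know is the original one. Banica's account [7, Theorem 12.9] takes the classification from Mang and Weber.

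The original proof [1, §§6–8] allows a bracket to contain an arbitrary projective partition. A first induction shows that such brackets generate every category. A second induction, with three cases, reduces them to "residual" brackets of two kinds, using connected components and dual brackets. The residual brackets are then obtained from the stated generators by weak and strong inversions and further diagram identities.

The new contribution is a proof based on three observations.

1. To generate $\mathcal S_w$, the brackets $[u]$ suffice. They depend only on a word, and their outer colors are fixed.
2. The words whose brackets lie in a given category form a monoid closed under cancellation. One telescoping product in this monoid replaces the analysis of residual brackets.
3. If the induction is run at a *highest* peak, this product involves exactly the generators in (c). The cases $w=0$ and $w>0$ are therefore handled together.

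The second induction, connected components, residual and dual brackets, and both inversions are no longer needed. No earlier classification result is used, and $\mathcal P=\langle X\rangle$ comes out as a special case.

Several ingredients are borrowed, and all are proved below. From [1] come brackets and their product, the use of $qq^*$, the idea of undoing an erasure with a bracket, and the passage to a subgroup of $\mathbb Z$. Differences of the levels in Lemma 1 are the signed color distances of [2]. The telescoping product is Schreier's rewriting trick for subgroups of free groups [8].

## 3. The proof

**Lemma 1.** *Each $\mathcal S_w$ is a category.*

*Proof.* Give the $i$-th point of a row the *level* $\frac12(h_{i-1}+h_i)$, using the heights of that row. For $p\colon x\to y$ we have $\sigma(x)=\sigma(y)$, so the path of $y\bar x$ is the path of $y$ followed by the path of $x$ run backwards. Thus every point keeps its level in the one-row form. In that form, the levels of two partners enclosing a word $u$ differ by $\sigma(u)$, since their own half-steps cancel. Hence
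$$p\in\mathcal S_w\iff\text{the levels of any two partners differ by an element of }w\mathbb Z.$$

Identities and caps satisfy this condition, and $*$ preserves levels. In $p\otimes q$, all levels of $q$ are shifted by the same number $\sigma(x)=\sigma(y)$. In $pq$, each point of the middle row has the same level in $p$ as in $q$, so the level is constant modulo $w$ along every string. ∎

For the next four lemmas, fix a category $\mathcal C$ and put
$$W=\{u:[u]\in\mathcal C\}.$$

**Lemma 2.** *$W$ contains the empty word and is closed under concatenation, under $u\mapsto\bar u$, and under cancellation.*

*Proof.* We have $[\varnothing]=\cap_{\bullet\circ}\cap_{\bullet\circ}^*$. Both rows of $[u]\otimes[v]$ read ${\bullet}u{\circ}{\bullet}v{\circ}$, and erasing the displayed ${\circ}{\bullet}$ in both rows gives $[uv]$. Mirroring $[u]$ gives $[\bar u]$. Erasing $c\bar c$ in both rows of $[xc\bar cy]$ gives $[xy]$. ∎

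**Lemma 3.** *If $k$ is a gap of some $p\in\mathcal C$, then $\circ^k\in W$. If $H\in\mathcal C$, then ${\circ}{\bullet}\in W$.*

*Proof.* Suppose that $q\in\mathcal C$ has lower row ${\bullet}u{\circ}$, that the two ends of this row are partners, and that no two points of $u$ are partners. Then every point of $u$ is joined to the upper row. So $qq^*=[u]$, and $u\in W$.

Given a pair of gap $k$, rotate $p$ so that this pair forms the two ends of the lower row, with the black point first. Erase between these ends until the word between them has only one color. That word is $\circ^k$ or $\bullet^k$, so no two of its points are partners, and it lies in $W$. In either case $\circ^k\in W$ by Lemma 2.

The one-row form of $H$ has word ${\circ}{\bullet}{\circ}{\bullet}{\circ}{\bullet}$ and pairs $\{1,4\},\{2,5\},\{3,6\}$. Rotating points $1$ and $6$ up gives a pairing $q$ as above, with $u={\circ}{\bullet}$. ∎

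For $w\ge0$, consider the condition
$$W\ \text{ contains }\ \circ^w,\quad{\circ}{\bullet},\quad\text{and}\quad{\bullet^v}{\circ^v}\ \text{ for all }v\ge1.\tag{$*_w$}$$

**Lemma 4.** *If $(*_w)$ holds, then $W$ contains every word whose sum lies in $w\mathbb Z$ and whose heights are all at most $1$.*

*Proof.* Let $u=c_1\cdots c_n$ be such a word, with heights $h_0=0,h_1,\dots,h_n$. Put $t(k)=\circ^k$ and $t(-k)=\bullet^k$ for $k\ge0$. Since $t(-k)\,t(k)$ cancels to the empty word, $u$ is obtained by cancellations from
$$f_1f_2\cdots f_n\,t(h_n),\qquad\text{where } f_i=t(h_{i-1})\,c_i\,t(-h_i).$$

If $\{h_{i-1},h_i\}=\{0,1\}$, then $f_i={\circ}{\bullet}$. Otherwise $\{h_{i-1},h_i\}=\{-v,1-v\}$ for some $v\ge1$, and then $f_i={\bullet^v}{\circ^v}$. The last factor $t(h_n)$ is a power of $\circ^w$ or of $\overline{\circ^w}$. So $u\in W$ by Lemma 2. ∎

**Lemma 5.** *If $(*_w)$ holds, then $\mathcal S_w\subseteq\mathcal C$.*

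*Proof.* We use induction on the number of points of $p\in\mathcal S_w$. The empty pairing lies in $\mathcal C$, so let $p$ be nonempty. Both categories are closed under rotation, so we may assume that $p$ has only a lower row.

The word of $p$ has sum $0$, so its path is closed. Shift $p$ cyclically so that the first step arrives at a highest point of this path. The word now begins with ${\circ}{\bullet}$, and all its heights are at most $1$.

Erase the first two points to get $p'$. Then $p'\in\mathcal S_w$ by Lemma 1, so $p'\in\mathcal C$ by induction. Hence
$$q=\cap_{\circ\bullet}\otimes p'\in\mathcal C.$$
If points $1$ and $2$ are partners in $p$, then $p=q$ and we are done. Otherwise $p$ has pairs $\{1,i\}$ and $\{2,j\}$, and $q$ differs from $p$ only in having $\{1,2\}$ and $\{i,j\}$ instead.

Write the word of $p$ as ${\circ}{\bullet}\,u\,{\circ}\,y$, where $u$ lies strictly between points $2$ and $j$. Then $\sigma(u)\in w\mathbb Z$, because $p\in\mathcal S_w$. The subword $u$ starts at height $0$, so its own heights are at most $1$. Thus $[u]\in\mathcal C$ by Lemma 4. Finally,
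$$p=(\mathrm{id}_\circ\otimes[u]\otimes\mathrm{id}_y)\,q.$$
Indeed, the upper arc of $[u]$ splices $\{1,2\}$ and $\{j,i\}$ into $\{1,i\}$, its lower arc supplies $\{2,j\}$, and all other pairs are unchanged. So $p\in\mathcal C$. ∎

**Proposition.** *Let $\mathcal G\subseteq\mathcal P$ with $\mathcal G\not\subseteq\mathcal S_0$, and let $w\ge1$ be the greatest common divisor of all gaps of members of $\mathcal G$. Then $\langle\mathcal G\rangle=\mathcal S_w$.*

*Proof.* Let $\mathcal C=\langle\mathcal G\rangle$. Lemma 1 gives $\mathcal C\subseteq\mathcal S_w$.

By Lemma 2, $\sigma(W)$ is a subgroup of $\mathbb Z$. By Lemma 3 it contains all the gaps, so it contains $w$. A word of sum $w$ cancels to $\circ^w$, so $\circ^w\in W$. Then $W$ also contains ${\circ^w}{\bullet^w}$ and ${\bullet^{vw}}{\circ^{vw}}$, which cancel to ${\circ}{\bullet}$ and ${\bullet^v}{\circ^v}$. Thus $(*_w)$ holds, and Lemma 5 gives $\mathcal S_w\subseteq\mathcal C$. ∎

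**Proof of the Theorem.** We first record the gaps of the generators. The two arcs of $[u]$ have gap $|\sigma(u)|$. Its vertical strings join points of equal level, so they have gap $0$. Both gaps of $X$ are $1$, and all gaps of $H$ are $0$.

**(a)** This is Lemma 1.

**(b)** We have $[\circ^k]\in\mathcal S_w$ if and only if $k\in w\mathbb Z$, so the $\mathcal S_w$ are distinct. The Proposition gives $\langle X\rangle=\mathcal S_1$. The remaining claims are immediate from the definition of $\mathcal S_w$.

**(c)** For $w\ge1$, apply the Proposition to $\mathcal G=\{[\circ^w]\}$. For $w=0$, let $\mathcal C=\langle H,[{\bullet^v}{\circ^v}]:v\ge1\rangle$. All gaps of these generators vanish, so $\mathcal C\subseteq\mathcal S_0$ by Lemma 1. The set $W$ contains the empty word by Lemma 2, ${\circ}{\bullet}$ by Lemma 3, and each ${\bullet^v}{\circ^v}$ by definition. So $(*_0)$ holds, and Lemma 5 gives $\mathcal S_0\subseteq\mathcal C$.

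**(d)** If $\mathcal C\subseteq\mathcal S_0$, there is nothing to prove. Otherwise apply the Proposition to $\mathcal G=\mathcal C$. ∎
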